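\documentclass[11pt,a4paper]{article}
\usepackage[body={16.5cm,25cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\phif}{{}_4\overline{\phi}_3}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\bD}{\mathbf D}
\newcommand{\Zp}{\mathbb Z_+}

\title{On the explicit formula for the higher spin six-vertex $R$-matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Mangazeev's single-sum formula for the $R$-matrix of the
six-vertex model with two arbitrary complex weights. We define the $R$-matrix by
its action on Bethe covectors, which yields existence, uniqueness and the
Yang--Baxter equation. When the Bethe parameters form a geometric progression,
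this definition becomes a change of basis for Laurent polynomials in one variable.
A single Pascal-type induction supplies both the two bases and the coefficients
connecting them. The ${}_4\phi_3$ series appears directly in its original form.
\end{abstract}

\section{Introduction}

This paper concerns the $U_q(\widehat{sl(2)})$ $R$-matrix on a tensor product of
two highest weight modules. Our aim is to obtain its matrix elements from the
simplest commutation relations of the algebraic Bethe ansatz.

Higher spin $R$-matrices were first constructed by fusion \cite{KRS81,KR87} and by
spectral decomposition \cite{Jim85}. These methods express the matrix elements
through projectors or multiple sums. In 2014 Mangazeev \cite{Man14} found that one
sum is enough. For weights $I$, $J$ and spectral parameter $\lambda$ his result is
\begin{equation}\label{main}
[R_{I,J}(\lambda)]_{i,j}^{i',j'}=\delta_{i+j,i'+j'}\,\alpha_{ij}^{i'j'}\;
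\phif\left(\left.\begin{matrix}
q^{-2i};\ q^{-2i'},\ \lambda^{-2}q^{J-I},\ \lambda^{2}q^{2+J-I}\\
q^{-2I},\ q^{2(1+j-i')},\ q^{2(1+J-i-j)}\end{matrix}\right|q^2,q^2\right),
\end{equation}
where
\begin{equation}\label{pref}
\alpha_{ij}^{i'j'}=(-1)^{i}\,
\frac{q^{i(i+j-2J-1)-jI+i'(I+j')}}{\lambda^{i+i'}\,(q^2;q^2)_i}\,
\frac{(q^{-2J};q^2)_j\,(\lambda^{-2}q^{I-J};q^2)_{j-i'}}
{(q^{-2J};q^2)_{j'}\,(\lambda^{-2}q^{-I-J};q^2)_{i+j}}
\end{equation}
and the regularized series is
\begin{equation}\label{phi}
\phif\left(\left.\begin{matrix}p^{-i};\ a_1,a_2,a_3\\ b_1,b_2,b_3\end{matrix}
\right|p,z\right)=\sum_{k=0}^i z^k\,\frac{(p^{-i};p)_k}{(p;p)_k}
\prod_{s=1}^3(a_s;p)_k\,(b_sp^k;p)_{i-k}.
\end{equation}
The version with a horizontal field is
$R_{I,J}(\lambda;\phi)$, obtained by multiplying \eqref{main} by $\phi^{2i}$ and
by an arbitrary scalar $\rho_{I,J}(\lambda)$.

The derivation in \cite{Man14} starts from a solution of the tetrahedron equation.
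It passes through a double sum, a pole expansion, Sears' transformation and
Lagrange interpolation. Corwin and Petrov \cite{CP16} gave a second proof, matching
the fusion recursion for an integer weight with a recurrence for $q$-Racah
polynomials. Bosnjak and Mangazeev \cite{BM16} factorized the $R$-matrix into two
matrices of $q$-Hahn weights. Korotkikh \cite{Kor24} identified these weights with
isomorphisms between generically irreducible modules over the quantum loop algebra.
This gives the most direct earlier derivation known to us; see \cite{GK26} for a
summary. The factorization produces a different ${}_4\phi_3$, and Sears'
transformation is then needed to reach \eqref{main} \cite{BM16}.

The proof below takes one fact from the literature, the exchange relation
\eqref{RTT} for the $L$-operator. The only summation it needs is proved in a few
lines. It uses no fusion, no irreducibility or classification theorem, no
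hypergeometric transformation and no continuation from integer weights. It works
for all complex $I$, $J$ and for every $\lambda$ outside an explicit set.

Several ideas come from earlier work. The principle that vacuum eigenvalues
determine a monodromy matrix is due to Tarasov \cite{Tar85}, and Section~3 is an
elementary instance of it. The $R$-matrix was described as a transition matrix
between multivariable weight functions in \cite{TV97,FTV96}; see \cite{BZJ20} for
explicit rational formulas from a related geometric viewpoint. Factorization of
such functions on geometric progressions is familiar, for example from
\cite{Bor17}. Rosengren \cite{Ros07} computed connection coefficients between
products of $q$-shifted factorials by proving a binomial theorem with Pascal's
triangle and applying it twice. We follow this method, with shifted parameters as
in his convolution formulas. Awata et al.\ \cite{Awa24} compared such connection
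coefficients with the known formulas for the $R$-matrix. Our contribution is to
derive the one-variable problem directly from the defining equation of $R$, to
notice that the lemma which derives it also solves it, and to order the two
expansions so that the result is \eqref{main} term by term.

Section~2 fixes the notation and states the theorem. In Section~3 we construct the
$R$-matrix and prove the Yang--Baxter equation, and in Section~4 we compute its
matrix elements. Section~5 treats integer weights. The Appendix translates our
notation into that of \eqref{main}.

\section{Conventions}

Throughout, $q\neq0$ is not a root of unity, and a value of $\log q$ is fixed to
define complex powers. We write $\Zp=\{0,1,2,\ldots\}$ and
\begin{equation}
[x]=x-x^{-1},\qquad [x]_n=[x][xq]\cdots[xq^{n-1}],\qquad
\qb{n}{k}=\frac{[q]_n}{[q]_k[q]_{n-k}},
\end{equation}
with $\qb nk=0$ unless $0\le k\le n$. As usual
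$(x;p)_n=(1-x)(1-xp)\cdots(1-xp^{n-1})$. For $n<0$ we put
$[x]_n=1/[xq^n]_{-n}$ and $(x;p)_n=1/(xp^n;p)_{-n}$. Directly from the
definitions,
\begin{gather}
[x]_{m+n}=[x]_m[xq^m]_n,\qquad [x]_n=(-1)^n[q^{1-n}/x]_n,\label{flip}\\
[bc][ax]=[ac][bx]+[a/b][c/x].\label{three}
\end{gather}

For $J\in\mathbb C$ let $V_J^+$ have the basis $v_j$, $j\in\Zp$. The $L$-operator
is the matrix (5.2) of \cite{Man14} in zero field,
\begin{equation}\label{L}
L(u)=\begin{pmatrix}A(u)&B\\ C&D(u)\end{pmatrix},\qquad
\begin{aligned}
A(u)v_j&=[uq^{\frac{1+J}2-j}]v_j,& Bv_j&=q^{\frac{1-J}2+j}[q^{J-j}]v_{j+1},\\
Cv_j&=q^{\frac{1+J}2-j}[q^j]v_{j-1},& D(u)v_j&=[uq^{\frac{1-J}2+j}]v_j.
\end{aligned}
\end{equation}
In the rescaled basis $q^{-j(J-j)/2}v_j$ this is the standard XXZ $L$-operator,
with $B=[q]F$ and $C=[q]E$. The defining relations of $U_q(sl(2))$ give the
well-known identity \cite{KuR83,Fad96}
\begin{equation}\label{RTT}
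\mathsf r(u/v)\,(L(u)\otimes1)(1\otimes L(v))=(1\otimes L(v))(L(u)\otimes1)\,\mathsf r(u/v).
\end{equation}
Here $\mathsf r(w)$ is the six-vertex matrix on $\mathbb C^2\otimes\mathbb C^2$.
Its diagonal is $([qw],[w],[w],[qw])$, and its only other nonzero entries are the
two central ones, both equal to $[q]$.

A subscript on $L,A,B,C,D$ or $R$ indicates the tensor factors, or sites, on which
it acts. The $R$-matrix on $V_I^+\otimes V_J^+$ is defined by the
equation\footnote{Equation (5.13) of \cite{Man14} is written with the similar
$L$-operator in which $B,C$ are replaced by $uB,u^{-1}C$. That choice multiplies
the matrix elements by $\lambda^{j-j'}$. Formula \eqref{main} belongs to the
gauge \eqref{L}.}
\begin{equation}\label{RLL}
L_1(u)L_2(\lambda u)\,R=R\,L_2(\lambda u)L_1(u)\qquad\text{for all }u\ne0,
\end{equation}
and $R\,v_{i'}\otimes v_{j'}=\sum R_{i,j}^{i',j'}v_i\otimes v_j$. We call
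$\lambda\neq0$ \emph{regular} for $(I,J)$ if
\begin{equation}\label{reg}
[\lambda q^{\frac{I+J}2-r}]\neq0\qquad\text{for all }r\in\Zp.
\end{equation}
This says exactly that the last denominator in \eqref{pref} never vanishes. The
other apparent singularities of \eqref{main} are removable, as formula
\eqref{sum} will show.

\begin{theorem}
Let the weights be arbitrary complex numbers.
\begin{enumerate}
\item[(i)] For regular $\lambda$, equation \eqref{RLL} has a unique solution
$R=R_{I,J}(\lambda)$ with $R_{0,0}^{0,0}=1$.
\item[(ii)] On $V_{I_1}^+\otimes V_{I_2}^+\otimes V_{I_3}^+$, whenever the three
arguments are regular,
\begin{equation}\label{YBE}
R_{12}(\lambda)R_{13}(\lambda\mu)R_{23}(\mu)=R_{23}(\mu)R_{13}(\lambda\mu)R_{12}(\lambda).
\end{equation}
\item[(iii)] The matrix elements of $R_{I,J}(\lambda)$ are given by
\eqref{main}.
\end{enumerate}
\end{theorem}

\section{Bethe covectors and the Yang--Baxter equation}

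Consider $N$ sites with weights $I_1,\ldots,I_N$ and the monodromy matrix
\begin{equation}
T(u)=L_1(z_1u)\cdots L_N(z_Nu)=
\begin{pmatrix}\bA(u)&\bB(u)\\ \bC(u)&\bD(u)\end{pmatrix}.
\end{equation}
Operators at different sites commute, so $T(u)$ also satisfies \eqref{RTT}. We
need four components of that relation:
\begin{align}
\bC(u)\bC(v)&=\bC(v)\bC(u),\label{CC}\\
[u/v]\,\bC(u)\bA(v)&=[qu/v]\,\bA(v)\bC(u)-[q]\,\bA(u)\bC(v),\label{CA}\\
[v/u]\,\bC(u)\bD(v)&=[qv/u]\,\bD(v)\bC(u)-[q]\,\bD(u)\bC(v),\label{CD}\\
[u/v]\,\bC(u)\bB(v)&=[u/v]\,\bB(v)\bC(u)+[q]\bigl(\bA(v)\bD(u)-\bA(u)\bD(v)\bigr).\label{CB}
\end{align}

We let operators act from the right on \emph{covectors}, that is, on finite linear
combinations of the dual basis $\bra{j_1,\ldots,j_N}$. The \emph{degree} of a basis
covector is $j_1+\cdots+j_N$. It is preserved by $\bA$ and $\bD$ and raised by one
by $\bC$. The vacuum $\bra0=\bra{0,\ldots,0}$ is annihilated by $\bB$ and is an
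eigenvector of $\bA(u)$ and $\bD(u)$, with the eigenvalues
$\prod_k[z_kuq^{(1\pm I_k)/2}]$. These do not depend on the order of the factors
in $T(u)$. On a single site of weight $J$,
\begin{equation}\label{Cpow}
\bra0C^j=q^{j(J-j)/2}[q]_j\,\bra j\neq0 .
\end{equation}

\begin{lemma}\label{span}
If $z_l/z_k$ is regular for $(I_k,I_l)$ whenever $k<l$, then the Bethe covectors
$\bra0\bC(u_1)\cdots\bC(u_n)$, $n\ge0$, span all covectors.
\end{lemma}

\begin{proof}
We use induction on $N$, the case $N=1$ being \eqref{Cpow}. Let $U$ be the span of
the Bethe covectors, and let tildes refer to the sites $2,\ldots,N$. For a covector
$\xi$ of those sites,
\begin{equation}\label{split}
(\bra i\otimes\xi)\,\bC(u)=\bra iC_1\otimes\xi\widetilde\bA(u)
+[z_1uq^{\frac{1-I_1}2+i}]\,\bra i\otimes\xi\widetilde\bC(u).
\end{equation}
Take $\xi=\bra0$ and $z_1u=q^{(I_1-1)/2-i}$. The second term vanishes, and by
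regularity the first is a nonzero multiple of $\bra{i+1}\otimes\bra0$. Hence $U$
contains $\bra i\otimes\bra0$ for every $i$.

Now suppose that $U$ contains $\bra i\otimes\xi$ for all $i$ and all $\xi$ of
degree $m$. By \eqref{split} it contains $\bra i\otimes\xi\widetilde\bC(u)$ for
all but finitely many $u$, and hence for all $u$. By the induction on $N$, the
covectors $\xi\widetilde\bC(u)$ span those of degree $m+1$.
\end{proof}

Let us prove (i). Put $T(u)=L_1(u)L_2(\lambda u)$ and
$T'(u)=L_2(\lambda u)L_1(u)$, so that \eqref{RLL} reads $TR=RT'$. The coefficients
of $u^2$ in $\bA(u)$ and $\bA'(u)$ both act on $v_i\otimes v_j$ as
$\lambda q^{1+(I+J)/2-i-j}$. Any solution therefore preserves the degree. A
normalized solution then fixes $\bra0$, and
\begin{equation}\label{def}
\bra0\bC(u_1)\cdots\bC(u_n)\,R=\bra0\bC'(u_1)\cdots\bC'(u_n).
\end{equation}
By Lemma~\ref{span} this determines $R$.

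For existence write $\bC(u)=u\bC_++u^{-1}\bC_-$, and similarly for $\bC'$. The two
coefficients commute by \eqref{CC}. By Lemma~\ref{span} the $n+1$ covectors
$\bra0\bC_+^k\bC_-^{n-k}$ span the $(n+1)$-dimensional space of degree $n$, so they
form a basis of it. Let $R$ send each of them to its primed counterpart. Then
$\bC(u)R=R\,\bC'(u)$. For $X=A,B,D$ put
$\Delta_X(v)=\mathbf X(v)R-R\,\mathbf X'(v)$. All three operators annihilate
$\bra0$. Relation \eqref{CA} for $T$ and $T'$ gives
\begin{equation}
[u/v]\,\bC(u)\Delta_A(v)=[qu/v]\,\Delta_A(v)\bC'(u)-[q]\,\Delta_A(u)\bC'(v).
\end{equation}
So if a covector $\xi$ is annihilated by every $\Delta_A(v)$, the same holds for
$\xi\bC(u)$; the values $v=\pm u$ follow by continuity. Lemma~\ref{span} now gives
$\Delta_A=0$. In the same way \eqref{CD} gives $\Delta_D=0$. After that,
\eqref{CB} reduces to $\bC(u)\Delta_B(v)=\Delta_B(v)\bC'(u)$, and so
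$\Delta_B=0$. This proves (i).

To prove (ii), take $T(u)=L_1(u)L_2(\lambda u)L_3(\lambda\mu u)$, and let $T'(u)$
be the same product in the reverse order. Three applications of \eqref{RLL} show
that each side $S$ of \eqref{YBE} satisfies $TS=ST'$. Both sides fix $\bra0$.
Hence they agree on all Bethe covectors, and by Lemma~\ref{span} they are equal.

The horizontal field needs no separate argument. If we insert it in $R_{13}$ and
$R_{23}$, then, because $R_{12}$ conserves $i_1+i_2$, both sides of \eqref{YBE} are
multiplied on the left by the same diagonal matrix $\phi^{2(i_1+i_2)}$.

\section{Matrix elements of the $R$-matrix}

We shall evaluate \eqref{def} at $u_k=xq^{k-1}$. The whole calculation rests on the
following form of Pascal's triangle.

\begin{lemma}\label{pascal}
Let $e_{ij}$, $i,j\in\Zp$, be vectors and let $X_0,X_1,\ldots$ be linear
operators, acting from the right, such that
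$e_{ij}X_{i+j}=[sq^i]\,e_{i+1,j}+[tq^{2i+j}]\,e_{i,j+1}$. Then
\begin{equation}
e_{00}X_0X_1\cdots X_{n-1}=\sum_{i+j=n}\qb ni\,[s]_i\,[tq^i]_j\;e_{ij}.
\end{equation}
\end{lemma}

\begin{proof}
Assume the formula for $n$ and apply $X_n$. The coefficients of $e_{n+1,0}$ and
$e_{0,n+1}$ are $[s]_{n+1}$ and $[t]_{n+1}$, as required. For $i+j=n+1$ with
$i,j\geq1$, the coefficient of $e_{ij}$ is
\[
\qb{n+1}{i}[s]_i\,[tq^i]_{j-1}\,
\frac{[q^i][tq^{n-j}]+[q^j][tq^{n+i}]}{[q^{i+j}]}.
\]
The fraction equals $[tq^n]$, by \eqref{three} with
$(a,b,c,x)=(tq^n,q^j,q^i,1)$.
\end{proof}

First we apply the lemma to the covectors $e_{ij}=\bra0C_1^iC_2^j$. Since
$\bC(u)=C_1A_2(\lambda u)+D_1(u)C_2$, we have
\begin{equation}\label{two}
e_{ij}\,\bC(u)=[\lambda uq^{\frac{1+J}2-j}]\,e_{i+1,j}+[uq^{\frac{1-I}2+i}]\,e_{i,j+1}.
\end{equation}
So the hypothesis holds with $X_m=\bC(xq^m)$, $s=\lambda xq^{(1+J)/2}$ and
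$t=xq^{(1-I)/2}$. By \eqref{Cpow}, $e_{ij}=g_{ij}[q]_i[q]_j\bra{i,j}$, where
$g_{ij}=q^{(i(I-i)+j(J-j))/2}$. Therefore
\begin{equation}\label{string}
\bra0\bC(x)\bC(xq)\cdots\bC(xq^{n-1})=[q]_n\sum_{i+j=n}g_{ij}\,
[\lambda xq^{\frac{1+J}2}]_i\,[xq^{\frac{1-I}2+i}]_j\,\bra{i,j}.
\end{equation}
Exchanging the sites gives the formula for $\bC'$, in which the two brackets are
replaced by $[xq^{(1+I)/2}]_j\,[\lambda xq^{(1-J)/2+j}]_i$. Fix $n=i'+j'$ and set
\begin{equation}\label{abcd}
a=q^{\frac{1+I}2},\qquad b=\lambda q^{\frac{1+J}2},\qquad
c=q^{\frac{1+I}2-n},\qquad d=\lambda^{-1}q^{\frac{1+J}2-n}.
\end{equation}
After we reflect the second bracket in each formula by \eqref{flip}, the
$(i',j')$ component of \eqref{def} becomes
\begin{equation}\label{conn}
(-1)^{i'}g_{i'j'}\,[ax]_{j'}[d/x]_{i'}
=\sum_{i+j=n}(-1)^jg_{ij}\,[bx]_i[c/x]_j\;R_{i,j}^{i',j'}.
\end{equation}
The functions $[bx]_i[c/x]_{n-i}$ are linearly independent. Indeed, at
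$x=q^{-r}/b$, $0\le r\le n$, those with $i>r$ vanish, and the one with $i=r$ does
not, because $[bc]_n\neq0$ by \eqref{reg}. Thus $R$ can be read off from any
expansion of the left-hand side in these functions.

To find such an expansion we use the lemma again. Let $a,b,c$ be arbitrary for the
moment. For $m=k+l$, identity \eqref{three} with $aq^m,bq^k,cq^l$ in place of
$a,b,c$ reads
\[
[bcq^m][axq^m]=[aq^l/b]\,[cq^l/x]+[acq^{2l+k}]\,[bxq^k].
\]
This is the hypothesis of Lemma~\ref{pascal} for $e_{lk}=[c/x]_l[bx]_k$, with
$s=a/b$, $t=ac$, and $X_m$ the multiplication by the left-hand side. Hence
\begin{equation}\label{binom}
[bc]_m[ax]_m=\sum_{k+l=m}\qb mk\,[a/b]_l\,[acq^l]_k\;[bx]_k[c/x]_l ,
\end{equation}
which is the $q$-Pfaff--Saalsch\"utz sum \cite{GR04}.

Now expand the two factors on the left of \eqref{conn} in turn. Formula
\eqref{binom} with $(a,b,c,x)$ replaced by $(d,c,b,1/x)$ gives
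\begin{equation}\label{first}
[bc]_{i'}[d/x]_{i'}=\sum_k\qb{i'}k[d/c]_k\,[bdq^k]_{i'-k}\;[bx]_k[c/x]_{i'-k}.
\end{equation}
Multiply the $k$-th term by $[bcq^{i'}]_{j'}[ax]_{j'}$, and expand this factor by
\eqref{binom} with $(b,c)$ replaced by $(bq^k,cq^{i'-k})$. The new brackets in $x$
continue the products $[bx]_k$ and $[c/x]_{i'-k}$. So the coefficient of
$[bx]_i[c/x]_j$ in $[bc]_n[ax]_{j'}[d/x]_{i'}$ is
\begin{equation}
\sum_k\qb{i'}k\qb{j'}{i-k}[d/c]_k\,[bdq^k]_{i'-k}\,
[aq^{-k}/b]_{j-i'+k}\,[acq^j]_{i-k}.
\end{equation}
Substitute \eqref{abcd}, and reflect $[bc]_n$, $[bdq^k]_{i'-k}$ and
$[acq^j]_{i-k}$ by \eqref{flip}. The resulting signs cancel those in
\eqref{conn}, and we obtain
\begin{equation}\label{sum}
\begin{split}
R_{i,j}^{i',j'}=\frac{g_{i'j'}}{g_{ij}\,[\lambda^{-1}q^{-\frac{I+J}2}]_n}
\sum_{k=\max(0,i-j')}^{\min(i,i')}&\qb{i'}k\qb{j'}{i-k}\,
[q^{k-I}]_{i-k}\,[q^{j'-J}]_{i'-k}\\
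&\times[\lambda^{-1}q^{\frac{J-I}2}]_k\,
[\lambda^{-1}q^{\frac{I-J}2-k}]_{j-i'+k}.
\end{split}
\end{equation}
Every product here has non-negative length, so \eqref{sum} is finite for all
$I,J$ and all regular $\lambda$. Its $k$-th term is the $k$-th term of
\eqref{main}; the change of notation is written out in the Appendix. This proves
(iii) and completes the proof of the theorem.

\section{Properties for integer weights}

We now recover the finite-dimensional $R$-matrices, with the polynomial
normalization and the positivity found in \cite{Man14}.

If $J\in\Zp$, then $Bv_J=0$, and $v_0,\ldots,v_J$ span a subspace $V_J$ invariant
under $L(u)$. Let $W$ be obtained from $V_I^+\otimes V_J^+$ by replacing one or
both factors of integer weight by these subspaces. Then $R$ preserves $W$. Indeed,
if $i'\le I<i$, the factor $[q^{k-I}]_{i-k}$ in every term of \eqref{sum} contains
$[1]=0$. If $j'\le J<j$, the same is true of $[q^{j'-J}]_{i'-k}$. Equations
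\eqref{RLL} and \eqref{YBE} therefore restrict to these subspaces. Uniqueness
persists too, since the restricted Bethe covectors span all covectors of $W$. In
particular, any solution of \eqref{RLL} produced by fusion or by the 3D
construction is a scalar multiple of \eqref{main}.

Let $M$ be the smallest weight among the replaced factors, and put
\begin{equation}
\rho_{I,J}(\lambda)=\prod_{r=0}^{M-1}[\lambda q^{\frac{I+J}2-r}],
\end{equation}
which is the normalization (5.11) of \cite{Man14} in zero field. We claim that the
entries of $\rho_{I,J}R$ on $W$ are polynomials in $\lambda^{\pm1}$ of degree at
most $M$. For two sites, the proof of Lemma~\ref{span} uses \eqref{reg} only to
pass from $\bra{r,0}$ to $\bra{r+1,0}$. On $V_I\otimes V_J^+$ this is needed only
for $r<I$. Exchanging the roles of the two terms in \eqref{two}, we may pass
instead from $\bra{0,r}$ to $\bra{0,r+1}$ under the same condition. On
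$V_I^+\otimes V_J$ this is needed only for $r<J$. So the Bethe covectors span the
covectors of $W$ whenever $\rho_{I,J}(\lambda)\ne0$, and by \eqref{def} the
restriction of $R$ has no pole at such a point. By \eqref{sum} all poles are simple
and the entries are bounded at $\lambda=0$ and $\lambda=\infty$. The claim follows.
With this normalization, \eqref{RLL} and \eqref{YBE} extend by continuity to all
nonzero values of the corresponding spectral parameters.

Finally, let $I,J\in\Zp$, $0<q<1$ and $0<\lambda<q^{(I+J)/2}$. On $V_I\otimes V_J$
every bracket in \eqref{sum} that involves $\lambda$ has an argument greater than
$1$, so it is positive. The binomial coefficients are positive, and the two
remaining products are positive or zero. Hence all nonzero matrix elements are
positive.

\section{Conclusion}

We have derived the single-sum formula for the higher spin $R$-matrix from two
elementary lemmas. The first says that Bethe covectors span, and it gives
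existence, uniqueness and the Yang--Baxter equation. The second is Pascal's
triangle, and it gives both the generating function \eqref{conn} and its
coefficients. The summation index in \eqref{main} acquires a simple meaning: it
counts the factors of $[d/x]_{i'}$ that are traded for factors of $[bx]_i$ in
\eqref{first}. We have not discussed the $Q$-operators, which are obtained in
\cite{Man14} as limits of \eqref{main}. It would be interesting to take those limits
directly in \eqref{conn}.

\appendix
\section{}

Here we rewrite \eqref{sum} as \eqref{main}. Since \eqref{sum} is continuous in
$J$ and $\lambda$, we may take them generic. For $0\le k\le i$, the rules
\eqref{flip} give
\begin{align*}
\qb{i'}k&=(-1)^k\frac{[q^{-i'}]_k}{[q]_k},\qquad\qquad
\qb{j'}{i-k}=(-1)^k\frac{[q^{-i}]_k\,[q^{1+j-i'+k}]_{i-k}}{[q]_i},\\
[\lambda^{-1}q^{\frac{I-J}2-k}]_{j-i'+k}
&=(-1)^k[\lambda q^{1+\frac{J-I}2}]_k\,[\lambda^{-1}q^{\frac{I-J}2}]_{j-i'},\\
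[q^{j'-J}]_{i'-k}&=(-1)^{i-k}[q^{1+J-n+k}]_{i-k}\,\frac{[q^{-J}]_j}{[q^{-J}]_{j'}}.
\end{align*}
The product of the two binomial coefficients vanishes outside the range of
summation in \eqref{sum}. Hence
\begin{equation}\label{A1}
R_{i,j}^{i',j'}=(-1)^i\,\frac{g_{i'j'}}{g_{ij}}\,
\frac{[q^{-J}]_j\,[\lambda^{-1}q^{\frac{I-J}2}]_{j-i'}}
{[q]_i\,[q^{-J}]_{j'}\,[\lambda^{-1}q^{-\frac{I+J}2}]_n}\;
\sum_{k=0}^i\frac{[q^{-i}]_k}{[q]_k}\prod_{s=1}^3[y_s]_k\,[w_sq^k]_{i-k},
\end{equation}
where
\[
(y_1,y_2,y_3)=(q^{-i'},\,\lambda^{-1}q^{\frac{J-I}2},\,\lambda q^{1+\frac{J-I}2}),\qquad
(w_1,w_2,w_3)=(q^{-I},\,q^{1+j-i'},\,q^{1+J-n}).
\]
The squares of these numbers are the parameters of the series in \eqref{main}. Now
use
\[
[y]_m=(-y)^{-m}q^{-\binom m2}(y^2;q^2)_m,\qquad \tbinom m2=\tfrac12m(m-1),\qquad m\in\mathbb Z.
\]
Since $w_1w_2w_3=q^{1-i}y_1y_2y_3=q^{2+J-I-i-i'}$, the sum in \eqref{A1} equals
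$(-1)^iq^{-3\binom i2}(w_1w_2w_3)^{-i}$ times the $\phif$ series in \eqref{main}.
The brackets in front of the sum become the Pochhammer symbols of \eqref{pref}.
The overall sign is $(-1)^i$, and the power of $\lambda$ is $j-i'-n=-i-i'$. The
power of $q$ is
\begin{multline*}
\tfrac12\bigl(i'(I-i')+j'(J-j')-i(I-i)-j(J-j)\bigr)
+J(j-j')-\tbinom j2+\tbinom{j'}2
+\tfrac12(J-I)(j-i')-\tbinom{j-i'}2\\
+\tbinom{i+1}2-\tfrac12n(I+J)+\tbinom n2
-3\tbinom i2-i(2+J-I-i-i').
\end{multline*}
Because $n=i+j=i'+j'$, this equals $(i'-j)I-2iJ+i(n-1)+i'j'$, which is the
exponent in \eqref{pref}.

\end{document}
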